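\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\newcommand{\secf}{\mathrm{I\!I}}

\begin{document}

\title[An elementary approach to metric extension]{An elementary approach to the metric extension problem under positive and negative curvature conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main extension theorems of Wang and Zhu. The first states that an arbitrary metric on the boundary of a compact manifold is induced by a metric whose Ricci curvature exceeds a given constant. The second states that a negatively curved metric with boundary index at most one can be replaced by one with arbitrary boundary metric and strictly convex umbilical boundary. In both cases the boundary metric is changed by one smooth formula in a collar, so no corners arise. In the Ricci case the initial metric is also explicit, and neither the $h$-principle nor the Nash--Kuiper construction is used.
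\end{abstract}

\subjclass[2020]{Primary 53C21; Secondary 53C20}

\maketitle

\tableofcontents

\section{Introduction}

Gromov's $h$-principle \cite{Gro1969} shows that the sign of the curvature places no restriction on the topology of a compact manifold with nonempty boundary. The \emph{metric extension problem} asks how much of this freedom is left once the metric induced on the boundary is fixed. Shi, Wang, and Wei \cite{SWW} answered a question of Gromov by proving that every boundary metric has an extension with positive scalar curvature, and Gromov \cite[Section 3.12]{Gro2023} showed that the scalar curvature can be made arbitrarily large. Recently, Wang and Zhu \cite{WZ} obtained extension theorems for positive Ricci curvature and for negative sectional curvature. The purpose of this paper is to prove these two theorems, in full, by elementary means.

Throughout, $M$ is a compact connected manifold of dimension $n\geq2$ with nonempty boundary $\Sigma$, and all objects are smooth. Disconnected manifolds whose components all have boundary are treated one component at a time.

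\subsection{Positive Ricci curvature}
The first theorem requires no hypothesis on $M$.

\begin{theorem}[Wang--Zhu {\cite[Theorem 1.3]{WZ}}]\label{Thm: Ricci}
For each $K>0$ and each Riemannian metric $\gamma$ on $\Sigma$, there is a Riemannian metric $g$ on $M$ with $g|_\Sigma=\gamma$ and $\Ric^g>Kg$.
\end{theorem}

The proof in \cite{WZ} starts from a metric supplied by the $h$-principle. Following a sketch in \cite{Gro2023}, it enlarges the boundary metric by means of Gromov's $C^1$-fibration theorem, a form of the Nash--Kuiper theorem. It then attaches a neck and removes the resulting corner by Perelman's gluing theorem \cite{Per}. We use none of these three theorems.

\subsection{Negative curvature}
Let $\secf$ be the second fundamental form of $\Sigma$, with the sign for which a Euclidean ball has $\secf>0$. The \emph{index} of the boundary at a point is the number of negative eigenvalues of $\secf$ there.

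\begin{theorem}[Wang--Zhu {\cite[Theorem 1.8]{WZ}}]\label{Thm: negative}
Suppose that $M$ carries a metric of negative sectional curvature whose boundary index is at most one at every point. Then each Riemannian metric $\gamma$ on $\Sigma$ is induced by a metric of negative sectional curvature on $M$ for which $\Sigma$ is strictly convex and umbilical. The statement remains true if negative sectional curvature is replaced by negative curvature operator in both the hypothesis and the conclusion.
\end{theorem}

The proof in \cite{WZ} moves the boundary outward and attaches two necks. Its main technical ingredient is a corner-smoothing theorem for upper curvature bounds, established there by interpolation and mollification. Our proof needs no smoothing theorem, and one estimate covers both curvature conditions.

\subsection{Outline of the proof}
Write an initial metric near $\Sigma$ as $dt^2+\gamma_t$, where $t\leq0$. Join $\gamma_t$ to $\gamma$ by a monotone path of metrics $G(t,s)$, $0\leq s\leq1$, and set
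\begin{equation}\label{ansatz}
g=dt^2+G\bigl(t,\psi(t)\bigr).
\end{equation}
Here $\psi$ vanishes outside a thin collar, $\psi(0)=1$, and $\psi''$ is much larger than $\psi'+(\psi')^2$. The metric $g$ is smooth from the outset, and the term of its curvature containing $\psi''$ absorbs the errors. For Theorem \ref{Thm: Ricci} the path is linear and decreasing. For Theorem \ref{Thm: negative} it is cubic and increasing, and it leaves $\gamma_0$ in the direction of a regularized absolute value of $\secf$.

A decreasing path requires an initial metric with $\Ric>K$ and $\gamma_0>\gamma$. We use
\[
e^{-2A\varphi}d\varphi^2+L^2q,
\]
where $\varphi$ has no critical points and $q\geq0$ has a one-dimensional kernel. The same curvature computation gives $\Ric>K$ for all $L\geq1$. As $L\to\infty$, every boundary vector outside the kernel of $q$ becomes long. We arrange that the remaining vectors are the normals of a hypersurface in $\Sigma$, and we stretch them by a gradient flow.

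Several ideas come from earlier work. Replacing the boundary metric along a monotone path is the strategy of \cite{SWW}, simplified in \cite{Gro2023}. That such a path controls the Ricci curvature, and also the curvature operator through the Gauss equation, is the content of the neck lemmas in \cite[Section 2]{WZ}. The idea of adapting the initial direction of the path to $\secf$ is from \cite[Lemma 5.5]{WZ}. Collar deformations with a dominant second derivative, which keep the boundary metric fixed, appear in Brendle--Marques--Neves \cite{BMN}, Chow \cite{Chow}, B\"ar--Hanke \cite{BH}, and Frerichs \cite{Fre}. Yuan \cite{Yuan} used functions without critical points to construct negatively curved conformal metrics, and Katz \cite{Katz} studied the boundary tangencies of nonvanishing gradient-like fields. No result of these papers is assumed below. We rely only on the Gauss, Codazzi, and Riccati equations and on basic differential topology.

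\subsection{Organization of the paper}
Section \ref{Sec: collar} computes the curvature of \eqref{ansatz} and constructs $\psi$. Theorem \ref{Thm: Ricci} is proved in Section \ref{Sec: Ricci} and Theorem \ref{Thm: negative} in Section \ref{Sec: negative}. The last two sections are independent of each other.

\section{Collar construction}\label{Sec: collar}

\subsection{Notation and conventions}
We regard the curvature tensor as a symmetric bilinear form $\Rm$ on bivectors, so that $\Rm(u\wedge v,u\wedge v)$ is the sectional curvature of an orthonormal pair $u,v$. For a symmetric $2$-tensor $h$, put
\[
(h\wedge h)(u\wedge v,w\wedge z)=h(u,w)h(v,z)-h(u,z)h(v,w).
\]
This form is positive definite if $h$ is. On the product of an $(n-1)$-manifold with a $t$-interval, we always decompose a bivector as
\[
\omega=\alpha+\beta\wedge\partial_t,
\]
with the bivector $\alpha$ and the vector $\beta$ tangent to the slices. Primes denote $t$-derivatives and dots denote $s$-derivatives. The positive constants $c$ and $C$ may change from line to line.

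\subsection{Curvature relations}
For a metric $dt^2+k(t)$, the Gauss, Codazzi, and Riccati equations (see \cite[Chapter 3]{Pet}) read
\begin{equation}\label{GCR}
\begin{aligned}
\Rm(\alpha,\alpha)&=\Rm^k(\alpha,\alpha)-\tfrac14(k'\wedge k')(\alpha,\alpha),\\
\Rm(u\wedge v,\beta\wedge\partial_t)&=\tfrac12\bigl[(\nabla^k_uk')(v,\beta)-(\nabla^k_vk')(u,\beta)\bigr],\\
\Rm(\beta\wedge\partial_t,\beta\wedge\partial_t)&=-\tfrac12k''(\beta,\beta)+\tfrac14|k'(\beta,\cdot)|_k^2,
\end{aligned}
\end{equation}
where $u,v$ are tangent to the slices.

Let $G=G(t,s)$ be a two-parameter family of metrics on an $(n-1)$-manifold. For constants $s$ and $p$, define
\[
g_s=dt^2+G(t,s),\qquad
Q_p=\tfrac14\bigl[(G'+p\dot G)\wedge(G'+p\dot G)-G'\wedge G'\bigr].
\]

\begin{lemma}\label{Lem: curvature}
Let $g=dt^2+G(t,\psi(t))$ with $\psi'\geq0$. At any point, with $s=\psi(t)$ and $p=\psi'(t)$, we have
\begin{equation}\label{Rm}
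\begin{split}
\Rm^g(\omega,\omega)={}&\Rm^{g_s}(\omega,\omega)-Q_p(\alpha,\alpha)-\tfrac12\psi''\dot G(\beta,\beta)\\
&+O\bigl(p|\alpha||\beta|+(p+p^2)|\beta|^2\bigr)
\end{split}
\end{equation}
and
\begin{equation}\label{Ric}
\Ric^g=\Ric^{g_s}-\tfrac12\psi''\bigl(\dot G+(\tr_G\dot G)\,dt^2\bigr)+O(p+p^2).
\end{equation}
Norms are taken with respect to $g$. The implied constants depend only on $n$ and on bounds, in local coordinates, for $G^{-1}$ and for the derivatives of $G$ of order at most two. In particular, they do not depend on $\psi$.
\end{lemma}

\begin{proof}
Apply \eqref{GCR} to $g$ and to $g_s$, and subtract. The two metrics agree on the whole slice through the point, so their slice connections and slice curvatures agree there. For $k(t)=G(t,\psi(t))$ we have
\[
k'=G'+p\dot G,\qquad k''=G''+2p\dot G'+p^2\ddot G+\psi''\dot G.
\]
The differences in the three lines of \eqref{GCR} are therefore $-Q_p$, $O(p)$, and $-\frac12\psi''\dot G+O(p+p^2)$, respectively. This is \eqref{Rm}. Since $Q_p=O(p+p^2)$, formula \eqref{Ric} follows by taking $\omega=v\wedge e_i$ and summing over an orthonormal basis $e_1,\dots,e_{n-1},e_n=\partial_t$.
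\end{proof}

\subsection{The profile function}

\begin{lemma}\label{Lem: profile}
For any $\delta,\Lambda>0$, there is a smooth function $\psi\colon(-\infty,0]\to[0,1]$ that vanishes on $(-\infty,-\delta]$ and satisfies
\begin{equation}\label{profile}
\psi(0)=1,\qquad 0\leq\psi\leq\delta\psi',\qquad \psi''\geq\Lambda\bigl(\psi'+(\psi')^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Take a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,-\delta]$ and $\chi(0)>0$, and set $w(t)=\int_{-\infty}^te^{\Lambda r}\chi(r)\,dr$. Multiply $\chi$ by a positive constant so that $w(0)=1-e^{-\Lambda}$. Then $\psi=-\Lambda^{-1}\log(1-w)$ is nondecreasing, vanishes for $t\leq-\delta$, and has $\psi(0)=1$. Since $w''\geq\Lambda w'$,
\[
\psi''=\frac{w''}{\Lambda(1-w)}+\Lambda(\psi')^2\geq\Lambda\psi'+\Lambda(\psi')^2.
\]
In particular $\psi$ is convex, so $\psi(t)=\int_{-\delta}^t\psi'\leq\delta\psi'(t)$ on $[-\delta,0]$.
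\end{proof}

\section{Extension for positive Ricci curvature}\label{Sec: Ricci}

Fix $K>0$ and a metric $\gamma$ on $\Sigma$. In this section, gradients and lengths on $\Sigma$ refer to $\gamma$. We view $M$ as a domain in its double $N$.

\subsection{The initial metric}
We begin with the function and the line field from which the metric is built.

\begin{lemma}\label{Lem: field}
There are a function $\varphi\geq0$ and a vector field $X$, both defined near $M$ in $N$, and a function $a$ on $\Sigma$, such that:
\begin{itemize}
\item[(i)] $d\varphi(X)=1$;
\item[(ii)] $X$ is tangent to $\Sigma$ exactly at the points of $Z=\{a=0\}$;
\item[(iii)] along $Z$, the gradient $\nabla a$ is a nonzero multiple of $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varphi$ be a Morse function on $N$. As $N$ is connected and $n\geq2$, some diffeomorphism of $N$ moves its finitely many critical points into $N\setminus M$. So we may assume that $d\varphi\neq0$ on $M$. After a small perturbation, $f=\varphi|_\Sigma$ is a Morse function taking distinct values at distinct critical points (see \cite[Section 2]{Mil}). Add a constant so that $\varphi\geq0$.

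Let $\nu$ be a vector field along $\Sigma$ transverse to $\Sigma$. At each critical point of $f$ we have $d\varphi(\nu)\neq0$. Choose a polynomial $P$ with simple roots such that
\[
P(f)\,d\varphi(\nu)>0\quad\text{at every critical point of }f.
\]
To do so, place one root between any two consecutive critical values at which the required signs differ. Put $a=P(f)$, and along $\Sigma$ put
\[
X=a\nu+m\nabla f.
\]
By compactness, $d\varphi(X)=a\,d\varphi(\nu)+m|\nabla f|^2$ is positive on $\Sigma$ if the constant $m>0$ is large. Property (ii) is clear. The set $Z$ contains no critical point of $f$, and on $Z$ we have $X=m\nabla f$ and $\nabla a=P'(f)\nabla f\neq0$. This gives (iii). Finally, the condition $d\varphi(X)>0$ is convex, so a partition of unity extends $X$ to a neighborhood of $M$ with this condition preserved. Dividing $X$ by $d\varphi(X)$ gives (i).
\end{proof}

\begin{lemma}\label{Lem: interior}
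There are a constant $A>0$ and a positive semidefinite symmetric $2$-tensor $q$ on $M$ with kernel $\mathbb RX$ such that the metric
\[
\bar g_L=e^{-2A\varphi}d\varphi^2+L^2q
\]
satisfies $\Ric^{\bar g_L}>K\bar g_L$ for every $L\geq1$.
\end{lemma}

\begin{proof}
Choose a metric $h$ on $N$, let $\pi(v)=v-d\varphi(v)X$, and set
\[
q=e^{-\mu\varphi}h(\pi\,\cdot\,,\pi\,\cdot\,)
\]
for a constant $\mu$. Cover $M$ by finitely many flow boxes for $X$, each relatively compact in a larger one. A box has coordinates $(x,\varphi)$ in which $X=\partial_\varphi$. In these coordinates $q$ is a family of metrics $q_s=e^{-\mu s}h_s$ in the variables $x$, evaluated at $s=\varphi$, where $h_s$ is the restriction of $h$ to $\{\varphi=s\}$. Fix $\mu$ so large that in every box
\[
\dot q_s=e^{-\mu s}(\dot h_s-\mu h_s)\leq-q_s.
\]

Now use $t=-(AL)^{-1}e^{-A\varphi}$ as the last coordinate, and write $\varphi=\psi(t)$. Then
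\[
g:=L^{-2}\bar g_L=dt^2+q_{\psi(t)},\qquad p=\psi'=Le^{A\varphi}\geq L\geq1,\qquad\psi''=Ap^2.
\]
Apply \eqref{Ric} with $G(t,s)=q_s$. This family does not involve $A$ or $L$, and the product metrics $g_s=dt^2+q_s$ have uniformly bounded curvature. Moreover $-\dot G-(\tr_G\dot G)\,dt^2\geq g$. Hence
\[
\Ric^g\geq\bigl(\tfrac12A-C\bigr)p^2g
\]
with $C$ independent of $A$ and $L$. For $A>2(C+K)$ we obtain $\Ric^{\bar g_L}=\Ric^g>KL^2g=K\bar g_L$.
\end{proof}

The next statement is \cite[Lemma 4.2]{WZ}, where the $h$-principle and the Nash--Kuiper construction enter the original proof.

\begin{lemma}\label{Lem: large}
There is a metric $g_0$ on $M$ with $\Ric^{g_0}>Kg_0$ and $g_0|_\Sigma>\gamma$.
\end{lemma}

\begin{proof}
Extend the vector field $a\nabla a$ from $\Sigma$ to $M$. The extension is tangent to $\Sigma$, so it generates a flow $\Phi_\tau$ of diffeomorphisms of $M$. On $\Sigma$, the field vanishes along $Z$, with linearization $v\mapsto da(v)\nabla a$. Thus $\Phi_\tau$ fixes $Z$ pointwise, and
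\begin{equation}\label{stretch}
d\Phi_\tau(\nabla a)=e^{\tau|\nabla a|^2}\nabla a\quad\text{along }Z.
\end{equation}
The metric induced on $\Sigma$ by $\Phi_\tau^*\bar g_L$ is $\sigma_1+L^2\sigma_2$, where
\[
\sigma_1=\Phi_\tau^*(e^{-2A\varphi}d\varphi^2)\big|_\Sigma\geq0,\qquad\sigma_2=\Phi_\tau^*q\big|_\Sigma\geq0.
\]
By Lemma \ref{Lem: field}, the nonzero null vectors of $q|_\Sigma$ are the nonzero multiples of $\nabla a$ at points of $Z$. By \eqref{stretch}, $\sigma_2$ has the same null vectors. Along $Z$,
\[
\sigma_1(\nabla a,\nabla a)=e^{2\tau|\nabla a|^2}e^{-2A\varphi}\,d\varphi(\nabla a)^2.
\]
Both $\nabla a$ and $d\varphi(\nabla a)$ are nowhere zero on the compact set $Z$. We can therefore fix $\tau$ so large that $\sigma_1>\gamma$ on all nonzero null vectors of $\sigma_2$.

The set of $\gamma$-unit vectors $v$ with $\sigma_1(v,v)\leq1$ is compact, and $\sigma_2$ is positive on it. It follows that $\sigma_1+L^2\sigma_2>\gamma$ for large $L$. By Lemma \ref{Lem: interior}, $g_0=\Phi_\tau^*\bar g_L$ has the required properties.
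\end{proof}

\subsection{Prescribing the boundary metric}

\begin{proof}[Proof of Theorem \ref{Thm: Ricci}]
Let $g_0$ be given by Lemma \ref{Lem: large}. In a normal collar $\Sigma\times[-\delta_0,0]$, write $g_0=dt^2+\gamma_t$, with $\delta_0<1$ so small that $\gamma_t>\gamma$ throughout. Set
\[
G(t,s)=(1-s)\gamma_t+s\gamma,\qquad0\leq s\leq1.
\]
Take $\psi$ from Lemma \ref{Lem: profile} with $\delta=\delta_0/2$. Define $g$ by \eqref{ansatz} in the collar and by $g=g_0$ elsewhere. This is a smooth metric on $M$, and $g|_\Sigma=\gamma$.

We have $\dot G=\gamma-\gamma_t<0$. Also, $\Ric^{g_s}-Kg_s$ differs from $\Ric^{g_0}-Kg_0$ by $O(s)$. Hence \eqref{Ric} gives, in the collar,
\[
\Ric^g-Kg\geq\Ric^{g_0}-Kg_0+\Bigl(c\psi''-C\bigl(\psi+\psi'+(\psi')^2\bigr)\Bigr)g_0,
\]
where $c$ and $C$ do not depend on $\psi$. By \eqref{profile}, the coefficient of $g_0$ in the last term is nonnegative once $\Lambda\geq2C/c$. Thus $\Ric^g>Kg$ on $M$.
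\end{proof}

\section{Extension for negative curvature conditions}\label{Sec: negative}

\subsection{An algebraic inequality}
In \eqref{Rm}, the term $Q_p$ involves only tangential bivectors, so $\psi''$ cannot absorb it. The following lemma controls this term, and it is the only place where the index hypothesis is used.

\begin{lemma}\label{Lem: algebra}
Let $\gamma_0$ be a metric on $\Sigma$, and let $S$ be a symmetric $2$-tensor on $\Sigma$ with at most one negative eigenvalue at each point. For every $\eta>0$, there is a smooth symmetric $2$-tensor $B>0$ such that
\[
(S+rB)\wedge(S+rB)-S\wedge S\geq-\eta\,\gamma_0\wedge\gamma_0\qquad\text{for all }r\geq0.
\]
\end{lemma}

\begin{proof}
Identify symmetric tensors with endomorphisms by means of $\gamma_0$. For $\varepsilon>0$, set $B=(S^2+\varepsilon^2I)^{1/2}$, which is smooth because $S^2+\varepsilon^2I>0$. At a point, let $e_i$ be an orthonormal eigenbasis of $S$ with eigenvalues $\lambda_i$, and put $b_i=(\lambda_i^2+\varepsilon^2)^{1/2}$. The left-hand side is diagonal in the basis $e_i\wedge e_j$, with entries
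\[
r(\lambda_ib_j+\lambda_jb_i)+r^2b_ib_j.
\]
Since $i\neq j$, we may assume that $\lambda_j\geq0$. From $b_i\geq|\lambda_i|$ and $\varepsilon\leq b_j\leq\lambda_j+\varepsilon$ we get
\[
\lambda_ib_j+\lambda_jb_i\geq-\varepsilon|\lambda_i|,\qquad b_ib_j\geq\varepsilon|\lambda_i|.
\]
Each entry is therefore at least $\varepsilon|\lambda_i|(r^2-r)\geq-\varepsilon|\lambda_i|/4$. As $\Sigma$ is compact, a small $\varepsilon$ works at all points.
\end{proof}

\subsection{Prescribing the boundary metric}

\begin{proof}[Proof of Theorem \ref{Thm: negative}]
Call a bivector \emph{admissible} if it is decomposable, in the case of sectional curvature. In the case of the curvature operator, call every bivector admissible. In either case we must arrange that $\Rm^g(\omega,\omega)<0$ for all nonzero admissible $\omega$.

Let $g_0$ be the metric in the hypothesis. Multiplying it by a small constant, we may assume that $\gamma_0:=g_0|_\Sigma<\gamma/2$. In a normal collar $\Sigma\times[-\delta_0,0]$, write $g_0=dt^2+\gamma_t$. The tensor $S=\gamma_t'|_{t=0}=2\secf$ has at most one negative eigenvalue at each point. We measure norms in the collar with the fixed metric $dt^2+\gamma_0$. Choose $\kappa>0$ such that
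\begin{equation}\label{kappa}
\Rm^{g_0}(\omega,\omega)\leq-4\kappa|\omega|^2\quad\text{along $\Sigma$, for all admissible }\omega.
\end{equation}

\smallskip
\noindent\emph{Step 1: The path of metrics.}
Let $B$ be given by Lemma \ref{Lem: algebra} with $\eta=4\kappa$. The conclusion of that lemma is unchanged if $B$ is multiplied by a positive constant. After shrinking $B$ and $\delta_0$, we may thus assume that $\gamma_t+B<\gamma/2$ in the collar. For $0\leq s\leq1$, set
\[
G(t,s)=(1-s)^3\gamma_t+3s(1-s)^2(\gamma_t+B)+\tfrac32s^2(1-s)\gamma+s^3\gamma.
\]
Then
\[
\dot G=3(1-s)^2B+6s(1-s)\bigl(\tfrac12\gamma-\gamma_t-B\bigr)+\tfrac32s^2\gamma>0,
\]
and
\begin{equation}\label{ends}
G(t,0)=\gamma_t,\qquad\dot G(t,0)=3B,\qquad G(t,1)=\gamma,\qquad\dot G(t,1)=\tfrac32\gamma.
\end{equation}
The constants $c$ and $C$ below depend only on $G$, $\kappa$, and the dimension.

\smallskip
\noindent\emph{Step 2: The width of the collar.}
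For independent parameters $t\in[-\delta_0,0]$, $s\in[0,1]$, and $p\geq0$, consider the quadratic form
\[
E(\omega)=\Rm^{g_s}(\omega,\omega)-Q_p(\alpha,\alpha)-p^2|\beta|^2.
\]
We claim that there is $\delta\in(0,\delta_0)$ such that, for all admissible $\omega$,
\begin{equation}\label{claim}
E(\omega)\leq-2\kappa|\omega|^2\qquad\text{whenever }-\delta\leq t\leq0\text{ and }s\leq\delta p.
\end{equation}
Since $\dot G>0$, we have $Q_p(\alpha,\alpha)\geq(cp^2-Cp)|\alpha|^2$, while $\Rm^{g_s}(\omega,\omega)\leq C|\omega|^2$. So there is $p_0>0$ such that $E(\omega)\leq-2\kappa|\omega|^2$ for all $p\geq p_0$ and all $t$ and $s$.

Now let $0\leq p\leq p_0$. At $t=s=0$ we have $G'=S$ and $\dot G=3B$, so Lemma \ref{Lem: algebra} gives $Q_p(\alpha,\alpha)\geq-\kappa|\alpha|^2$. Together with \eqref{kappa}, this yields $E(\omega)\leq-3\kappa|\omega|^2$ at $t=s=0$. The coefficients of $E$ are uniformly continuous for $p\leq p_0$. Hence $E(\omega)\leq-2\kappa|\omega|^2$ for $|t|\leq\delta$ and $s\leq\delta p_0$, provided $\delta$ is small. This proves \eqref{claim}.

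\smallskip
\noindent\emph{Step 3: The extension.}
Take $\psi$ from Lemma \ref{Lem: profile} with this $\delta$. Define $g$ by \eqref{ansatz} in the collar and by $g=g_0$ elsewhere. Then $g$ is smooth, and it equals $g_0$ outside $\Sigma\times[-\delta,0]$. On $\Sigma\times[-\delta,0]$, put $s=\psi(t)$ and $p=\psi'(t)$. Applying Young's inequality to the term $p|\alpha||\beta|$ in \eqref{Rm}, and using $\dot G>0$ and $\psi''\geq0$, we obtain
\[
\Rm^g(\omega,\omega)\leq E(\omega)+\kappa|\alpha|^2+\bigl(C(p+p^2)-c\psi''\bigr)|\beta|^2.
\]
Choose $\Lambda\geq C/c$. By \eqref{profile}, the last term is nonpositive and $s\leq\delta p$. Thus \eqref{claim} gives
\[
\Rm^g(\omega,\omega)\leq-\kappa|\omega|^2\quad\text{for all admissible }\omega,
\]
so $g$ satisfies the required curvature condition on $M$.

Finally, \eqref{ends} shows that $g|_\Sigma=G(0,1)=\gamma$ and that $G'(0,1)=0$. The second fundamental form of $\Sigma$ in $(M,g)$ is therefore
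\[
\tfrac12\bigl(G'(0,1)+\psi'(0)\dot G(0,1)\bigr)=\tfrac34\psi'(0)\,\gamma.
\]
Since $\psi'(0)\geq1/\delta>0$, the boundary is strictly convex and umbilical.
\end{proof}

\end{document}
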